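\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal uniqueness class at infinity for mKdV]{On the optimal uniqueness class at infinity for the modified Korteweg-de Vries equation}
\author{Claude}
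\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution of the focusing modified Korteweg-de Vries equation which approaches a multi-breather faster than every power of $t$ is known to be this multi-breather. We show that this uniqueness principle is false for general solutions. Arbitrarily close to any multi-breather, and also arbitrarily close to zero, we construct an infinite dimensional family of distinct smooth solutions whose mutual distances are $O(\exp(-c|t|^{1/3}/\log^3|t|))$ in every $H^s$ as $t\to\pm\infty$.

The exponent $1/3$ is optimal. We prove that the distance between two distinct $L^2$ solutions is always bounded below by $C^{-1}\exp(-C|t|^{1/3})$, with no assumption on their size, decay or spectrum. If one of them has exponentially localized data, the lower bound is polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

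This article is about real solutions of the focusing modified Korteweg-de Vries equation
\begin{equation}\label{mKdV}\tag{mKdV}
u_t+(u_{xx}+u^3)_x=0,\qquad (t,x)\in\R^2 .
\end{equation}
Schwartz data give global Schwartz solutions, which are bounded in every $H^s$ by the conservation laws. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} proved that this flow extends to a continuous flow on $L^2(\R)$, whose trajectories we call \emph{$L^2$ solutions}.

The equation has solitons and breathers \cite{W,AM}, and generic localized solutions resolve into such objects and radiation \cite{CL}. Conversely, one may prescribe the behavior of a solution as $t\to+\infty$, and ask whether this determines the solution.

Martel \cite{M} proved that a sum of solitons with distinct velocities does determine a unique solution of the subcritical and critical generalized KdV equations. In the supercritical case, where solitons are linearly unstable, this is false (Combet \cite{Com}). C\^ote \cite{C} constructed solutions with prescribed solitons and radiation. When monotonicity formulas are not available, uniqueness is usually sought in a class defined by a rate of convergence. C\^ote and Friederich \cite{CF} showed that multi-solitons of nonlinear Schr\"odinger equations are unique among solutions which converge like $t^{-N}$, for $N$ large. Semenov \cite{S} proved the same for the \emph{multi-breathers} of \eqref{mKdV}, that is, the solutions which converge to a sum of solitons and breathers with distinct velocities. He also removed the rate when all the velocities are positive.

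These uniqueness theorems concern special profiles. We ask the question for all solutions:
\begin{quote}
\emph{Which rate of decay of $\|u(t)-v(t)\|_{L^2}$ forces two solutions $u$ and $v$ of \eqref{mKdV} to be equal?}
\end{quote}
Some rate is needed. The double-pole solution \cite{WO} splits into two solitons with the same limiting velocity and at logarithmic distance, so it is asymptotic to its own time translates in the moving frame. On the other hand, Gronwall's lemma shows that the rate $e^{-Ct}$, with $C$ large, suffices for smooth solutions. Since solitons and breathers of \eqref{mKdV} are stable, the results above suggest that a super polynomial rate might always be enough. We will see that it is not.

\subsection{Main results}

\begin{defn}\label{def:gap}
A Schwartz solution of \eqref{mKdV} \emph{has a gap} if its reflection coefficient vanishes on a nonempty open interval.
\end{defn}

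The zero solution has a gap. So do all multi-breathers, since they are given by the reflectionless formulas of \cite{W,WO}. Our first result is the failure of uniqueness.

\begin{thm}\label{thm:main}
Let $p$ be a Schwartz solution of \eqref{mKdV} with a gap, let $k\in\mathbb N$ and $\epsilon>0$. There is a family $(u_g)$ of pairwise distinct solutions of \eqref{mKdV}, indexed by the unit ball of an infinite dimensional normed space, with the following properties.
\begin{enumerate}
\item For every $s\ge0$, $u_g\in \mathcal C(\R,H^s)\cap L^\infty(\R,H^s)$. Moreover, $\|u_g(0)-p(0)\|_{H^k}\le\epsilon$.
\item There is $c>0$, and for every $s\geq0$ there is $A_s$, such that for all $g,g'$,
\begin{equation}\label{eq:main}
\forall t\in\R,\qquad \|u_g(t)-u_{g'}(t)\|_{H^s}\le A_s\exp\Big(-\frac{c\,|t|^{1/3}}{\log^3(2+|t|)}\Big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:close}
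If $p(t)$ is bounded in $L^1$, the proof gives $\|u_g(t)-p(t)\|_{H^k}\le\epsilon$ for all $t\in\R$. The theorem says that the $u_g$ converge to each other, not that they converge to $p$.
\end{rem}

\begin{rem}
Solutions with a gap are plentiful. By inverse scattering theory \cite{BC,Z}, generic Schwartz data depend continuously on their scattering data, and the reflection coefficient may be cut off at high frequencies. Hence the data to which Theorem \ref{thm:main} applies are dense in every $H^k$. We do not use this below.
\end{rem}

Our second result shows that no pair of solutions can do much better than \eqref{eq:main}.

\begin{thm}\label{thm:uniq}
Let $u\neq v$ be two $L^2$ solutions of \eqref{mKdV}. There is $C=C(u,v)>0$ such that
\begin{equation}\label{eq:lower}
\forall t\in\R,\qquad \|u(t)-v(t)\|_{L^2}\ge C^{-1}e^{-C|t|^{1/3}}.
\end{equation}
\end{thm}

Note that the flow is not uniformly continuous on bounded sets of $L^2$, even for short times \cite{KPV}. Together, the two theorems locate the threshold for uniqueness.

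\begin{cor}
Let $s\ge0$ and $\nu>0$. The assertion ``two $H^s$ solutions of \eqref{mKdV} such that $\|u(t)-v(t)\|_{H^s}=O(e^{-t^\nu})$ as $t\to+\infty$ are equal'' is true for $\nu>1/3$. It is false for $\nu<1/3$, even for small solutions.
\end{cor}

We do not decide the case $\nu=1/3$, and we do not know the optimal power of the logarithm in \eqref{eq:main}.

Finally, the polynomial uniqueness class of \cite{S} extends from multi-breathers to all exponentially localized data. Radiation, equal velocities and multiple poles are allowed.

\begin{prop}\label{prop:poly}
Let $u$ be an $L^2$ solution such that $e^{\delta|x|}u(0)\in L^2$ for some $\delta>0$. There is $N>0$ such that $u$ is the only $L^2$ solution $v$ satisfying $\|u(t)-v(t)\|_{L^2}=O(t^{-N})$ as $t\to+\infty$.
\end{prop}

\subsection{Outline of the proof}

\subsubsection{The construction}
A B\"acklund transformation adds a breather to $p$ by multiplying the inverse $a$ of the transmission coefficient by two Blaschke factors. We use instead a singular inner function $S$, with atoms at two real points of the gap. The norming constants are replaced by a bounded holomorphic function $\gamma$, which matters only modulo $S$. The construction is the dressing method in its Grassmannian form \cite{SW,TU}, and it relies on the Beurling-Lax theorem \cite{L}.

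For $p=0$ and $\gamma=1$, we obtain an analogue for \eqref{mKdV} of the rogue wave of infinite order of the cubic Schr\"odinger equation, studied by Bilman, Ling and Miller \cite{BLM}; see also \cite{Su,BB}. It was observed in \cite{BLM} that the wave function of that solution satisfies a rational differential equation in the spectral parameter, and its $|t|^{-1/3}$ decay was computed there by the steepest descent method.

\subsubsection{The convergence}
We combine the same kind of differential equation with a positivity property of inner functions. This gives an elementary decay estimate which is uniform in $x$. It implies that, at time $t$, the solution essentially depends only on the values of $\gamma$ within distance $|t|^{-1/3}\log|t|$ of the atoms. We then perturb $\gamma$ by a function which is extremely flat at the atoms, but is not divisible by $S$. The perturbation changes the solution, and its effect disappears as $|t|\to\infty$.

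\subsubsection{The uniqueness result}
Let $D$ be the quotient of the Jost matrices of $v$ and $u$ at time $0$. If $u(t)-v(t)$ is very small, then $D$ is close to an entire function on each disc of radius $r$ centered on the real axis. The time evolution costs a factor $e^{Ctr^2}$, and the division by $a$ costs on average a factor $e^{C/r}$. These balance at $r=t^{-1/3}$. Gluing the approximations, we find that $D$ is entire, and then that $D=I$.

\subsubsection{Organisation of the paper}
The solutions are constructed in Section \ref{sec:constr}, and Theorem \ref{thm:main} is proved in Section \ref{sec:conv}. Section \ref{sec:uniq}, which only uses Section \ref{sec:elem}, contains the proofs of Theorem \ref{thm:uniq} and Proposition \ref{prop:poly}.

\section{Construction of a family of solutions}\label{sec:constr}

We write $\lambda=\xi+i\eta$ and $\C_+=\{\eta>0\}$. For a $2\times2$ matrix $X$, $|X|$ is the operator norm and $\adj X$ is the adjugate, so that $|\adj X|=|X|$. The Hardy spaces of $\C_+$ are denoted by $\cH^2$ and $\cH^\infty$. A scalar or matrix function $f$ is called \emph{symmetric} if $\overline{f(-\bar\lambda)}=f(\lambda)$.

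\subsection{Elementary results}\label{sec:elem}

We set $q=u/\sqrt2$ and
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-q&0\end{pmatrix},\qquad \theta=\lambda x+4\lambda^3t .
\]
Equation \eqref{mKdV} is the compatibility condition of the Lax pair \cite{W,AKNS}
\begin{equation}\label{eq:lax}
\begin{aligned}
\Psi_x&=U\Psi, & U&=-i\lambda\sigma+Q,\\
\Psi_t&=V\Psi, & V&=-4i\lambda^3\sigma+4\lambda^2Q+2i\lambda\sigma(Q_x-Q^2)-Q_{xx}+2Q^3 .
\end{aligned}
\end{equation}
For smooth $q$, there is a unique formal series $\mathcal R=\sigma+\sum_{j\ge1}\mathcal R_j\lambda^{-j}$ with $\mathcal R_x=[U,\mathcal R]$ and $\mathcal R^2=I$: the first equation gives recursively the off-diagonal parts, and the second the diagonal parts. One finds that $\mathcal R_1=iQ$, and that $V$ is the polynomial part of $-4i\lambda^3\mathcal R$.

For a Schwartz potential $q$ and $\eta\ge0$, the \emph{Jost matrix} $m=m[q](x,\lambda)$ is the solution of
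\begin{equation}\label{eq:jost}
m_x=-i\lambda[\sigma,m]+Qm
\end{equation}
whose first column tends to $(1,0)^T$ as $x\to-\infty$, and whose second column tends to $(0,1)^T$ as $x\to+\infty$. We use the following classical facts \cite{AKNS}. The matrix $m$ is holomorphic in $\C_+$, continuous up to $\R$, and symmetric. Along a Schwartz solution, $\Psi=me^{-i\theta\sigma}$ solves \eqref{eq:lax}, and $a(\lambda)=\det m$ does not depend on $(t,x)$. The reflection coefficient vanishes at $\xi\in\R$ if and only if $|a(\xi)|=1$. Finally, $U$ and $V$ are traceless polynomials in $\lambda$, skew-Hermitian on $\R$. Hence the \emph{transfer matrix}
\begin{equation}\label{eq:T}
T(t,x,\lambda)=\Psi(t,x,\lambda)\Psi(0,0,\lambda)^{-1}
\end{equation}
is entire in $\lambda$, smooth in $(t,x)$, unitary for real $\lambda$, and has determinant one.

\begin{lem}\label{lem:jost}
The columns of $m[q]$ have norm at most $1$, and for $\eta>0$,
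\begin{equation}\label{eq:lip}
|m[q](x,\lambda)-m[\tilde q](x,\lambda)|\le 2\eta^{-1/2}\|q-\tilde q\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
The first column $f$ satisfies $\partial_xf_1=qf_2$ and $\partial_xf_2=2i\lambda f_2-qf_1$, so $\partial_x|f|^2=-4\eta|f_2|^2$. Thus $|f|\le1$ and $\|f_2\|_{L^2}^2\le1/(4\eta)$. The difference $h=f-\tilde f$ satisfies
\[
\partial_x|h|^2\le-4\eta|h_2|^2+2|q-\tilde q|\big(|h_1||\tilde f_2|+|h_2|\big)\le 2|h||q-\tilde q||\tilde f_2|+\frac{|q-\tilde q|^2}{4\eta}.
\]
With $Y=\sup_x|h|$ and $b=\|q-\tilde q\|_{L^2}/(2\sqrt\eta)$, we get $Y^2\le2bY+b^2$, so $Y\le(1+\sqrt2)b$. The second column is treated in the same way, starting from $+\infty$.
\end{proof}

By \eqref{eq:lip}, $m[q]$ extends by continuity to all real $q\in L^2$, for $\lambda\in\C_+$. The extension is holomorphic in $\lambda$, and \eqref{eq:jost} and Lemma \ref{lem:jost} remain valid.

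\begin{lem}\label{lem:remov}
Let $X$ be a holomorphic matrix function on a punctured disc with real center, unitary at the real points. If $X$ and $X^{-1}$ are bounded on the upper half of the disc, then they extend holomorphically to the center.
\end{lem}

\begin{proof}
We have $X(\bar\lambda)^*X(\lambda)=I$, so $X$ and $X^{-1}$ are also bounded on the lower half.
\end{proof}

\subsection{An invariant subspace}

Let $p$ be as in Theorem \ref{thm:main}, and $q_0=p/\sqrt2$. The subscript $0$ refers to the objects of Section \ref{sec:elem} associated to $q_0$. By scaling and by the symmetry of $a_0$, we may assume that $|a_0|=1$ on a real neighborhood of $\{-1,1\}$. There, $m_0$ is unitary, because its columns have norm at most $1$. By reflection, $m_0$ extends holomorphically to a neighborhood of the union $\Delta$ of two small closed discs centered at $\pm1$, and
\begin{equation}\label{eq:m0}
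|m_0(t,x,\lambda)|+|m_0(t,x,\lambda)^{-1}|\le C\qquad\text{for }(t,x)\in\R^2,\ \lambda\in\Delta .
\end{equation}

Let $0<\kappa\le1$. We set
\[
d(\lambda)=\min_\pm|\lambda\mp1|,\qquad z_\pm=\frac{i}{\lambda\mp1},\qquad S(\lambda)=e^{-\kappa(z_++z_-)}.
\]
As $\re z_\pm>0$ in $\C_+$, $S$ is a symmetric inner function. We write $f\equiv g$ if $(f-g)/S$ is bounded in $\C_+$ near $\pm1$. For $f,g\in\cH^\infty$, this means that $f-g\in S\cH^\infty$.

If $f$ is holomorphic on $\Delta$, we let $[f]$ be $S$ times the sum of the principal parts of the Laurent series of $f/S$ at $1$ and $-1$. Then $[f]\in\cH^\infty$ and $[f]\equiv f$, and Cauchy's formula gives $\|[f]\|_{\infty}\le C\sup_\Delta|f|$.

Let $\bH$ be the space of \emph{row} vectors with two entries in $\cH^2$, and let $e_1,e_2$ be the standard row vectors. Given a symmetric $\gamma\in\cH^\infty$ and $(t,x)\in\R^2$, we define
\[
w=[\Psi_0(t,x,\cdot)]\binom{1}{-\gamma},\qquad \cM=\{F\in\bH:\ Fw\in S\cH^2\}.
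\]
We denote by $\mathsf P$ the orthogonal projection of $\bH$ onto $\bH\ominus\cM$. A superscript $\gamma$ will be added when necessary.

The range of $\mathsf P$ consists of rows with entries in $\cK=\cH^2\ominus S\cH^2$. We recall that the elements of $\cK$ extend holomorphically to $(\C\cup\{\infty\})\setminus\{\pm1\}$, and that convergence in $\cK$ implies locally uniform convergence there \cite{N}.

\begin{lem}\label{lem:n}
There is a unique $2\times2$ matrix function $n=n(t,x,\cdot)$, holomorphic on $(\C\cup\{\infty\})\setminus\{\pm1\}$, contractive on $\C_+$ and unitary on $\R\setminus\{\pm1\}$, such that $n(\infty)=I$ and $\cM=\bH n$. It is smooth in $(t,x)$, and
\begin{gather}
\det n=S,\qquad nw\equiv0,\qquad |n(\lambda)^{\pm1}|\le e^{2/d(\lambda)},\label{eq:n}\\
e_j(I-n)=\mathsf P\big((1-S)e_j\big),\qquad j=1,2.\label{eq:proj}
\end{gather}
Moreover, $n=I-iN/\lambda+O(\lambda^{-2})$ at infinity, where $N$ is a real nonnegative matrix with trace $2\kappa$.
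\end{lem}

\begin{proof}
The space $\cM$ is closed, is invariant under multiplication by $\cH^\infty$, and contains $S\bH$. By the Beurling-Lax theorem \cite{L}, $\cM=\bH n$ for a $2\times2$ inner function $n$, which is unique up to a constant unitary factor on the left. It follows that $nw\equiv0$. It also follows that $Ln^{-1}$ has entries in $\cH^\infty$ whenever $L$ has entries in $\cH^\infty$ and $Lw\equiv0$.

The row $\omega=e_1[\Psi_0^{-1}]$ satisfies $\omega w=1+Sh$ for some $h\in\cH^\infty$. Hence $\det n\equiv\omega(\adj n)nw\equiv0$, so $S$ divides $\det n$. Now take first $L=SI$, and then the matrix $L$ with rows $S\omega$ and $(-w_2,w_1)$. We see that $\det n$ divides $S^2$ and $S+S^2h$, so it divides $S$. Therefore, $\det n$ is a unimodular multiple of $S$.

In particular, $|n^{-1}|\le1/|S|\le e^{2/d}$ in $\C_+$. By reflection, $n$ extends across $\R\setminus\{\pm1\}$, and it is bounded near infinity. We normalize it by $n(\infty)=I$, which gives \eqref{eq:n}.

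Next, we write
\[
(1-S)e_j=e_j(I-n)+e_j(I-\adj n)n .
\]
The second term belongs to $\cM$. The first one is orthogonal to $\cM$, because $(I-n)n^*=n^*-I$ has entries in $\overline{\cH^2}$. This proves \eqref{eq:proj}.

The space $\cM$ is the kernel of the operator $W:\bH\to\cK$ which maps $F$ to the projection of $Fw$ on $\cK$. This operator is smooth in $(t,x)$. It is onto, since $W(f\omega)=f$ for $f\in\cK$. So $\mathsf P=W^*(WW^*)^{-1}W$ is smooth in $(t,x)$, and so is $n$, by \eqref{eq:proj}.

Finally, $N$ is Hermitian because $n$ is unitary on $\R$, and nonnegative because $|n(i\eta)|\le1$. Its trace is given by $\det n=S$. As $w$ and $S$ are symmetric, uniqueness shows that $n$ is symmetric, so $N$ is real.
\end{proof}

We set $\Psi=n\Psi_0$ on $\Delta\setminus\{\pm1\}$. Since $\Psi(1,-\gamma)^T\equiv nw\equiv0$, we can write
\begin{equation}\label{eq:H}
\Psi=H\begin{pmatrix}S&0\\ \gamma&1\end{pmatrix}\qquad\text{in }\Delta\cap\C_+ ,
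\end{equation}
where $H$ is bounded for each $(t,x)$. As $\det H=a_0$, the matrix $H^{-1}$ is bounded too.

\subsection{The associated solution}

\begin{prop}\label{prop:sol}
Let $q=q^\gamma=q_0+2N_{12}$. Then $u^\gamma=\sqrt2q^\gamma$ is a smooth solution of \eqref{mKdV}. The matrix $\Psi$ solves \eqref{eq:lax}, and $\Psi(t,x)\Psi(0,0)^{-1}$ extends to an entire function of $\lambda$. For all $t\in\R$ and $s\geq0$,
\begin{equation}\label{eq:bounds}
\|q-q_0\|_{L^\infty}\le2\kappa,\qquad \|q-q_0\|_{L^2}^2\le4\kappa\big(1+\|q_0(t)\|_{L^1}\big),\qquad\|q\|_{H^s}\le C_s,
\end{equation}
where $C_s$ does not depend on $t$, $\kappa$ or $\gamma$. If $u^\gamma(0)=u^{\tilde\gamma}(0)$, then $\gamma\equiv\tilde\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1.} The equation.

The matrix $T=n(t,x)T_0(t,x)n(0,0)^{-1}$ is holomorphic on $\C\setminus\{\pm1\}$ and unitary at the real points. By \eqref{eq:H}, it equals $H(t,x)H(0,0)^{-1}$ in $\Delta\cap\C_+$. By Lemma \ref{lem:remov} it is entire, and by Cauchy's formula it is smooth in $(t,x)$. Thus
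\[
T_xT^{-1}=n_xn^{-1}+nU_0n^{-1}\qquad\text{and}\qquad T_tT^{-1}=n_tn^{-1}+nV_0n^{-1}
\]
are entire, and they coincide with the polynomial parts of their expansions at infinity. The first one is $-i\lambda\sigma+Q_0+[\sigma,N]=U$. It follows that $n\mathcal R_0n^{-1}$ is the formal series $\mathcal R$ of $q$, where $\mathcal R_0$ is that of $q_0$. So the second one is the polynomial part of $-4i\lambda^3\mathcal R$, which is $V$. Hence \eqref{eq:lax} holds, and $u^\gamma$ solves \eqref{mKdV}.

\emph{Step 2.} The bounds.

We have $|N_{12}|\le\kappa$, which is the first bound. The equation $n_x=Un-nU_0$ contains
\begin{equation}\label{eq:nx}
\partial_xn_{11}=qn_{21}+q_0n_{12},\qquad \partial_xn_{21}=2i\lambda n_{21}-qn_{11}+q_0n_{22}.
\end{equation}
The first of these gives $\partial_xN_{11}=(q^2-q_0^2)/2$. As $0\le N_{11}\le2\kappa$, we get $\|q\|_{L^2}^2\le\|q_0\|_{L^2}^2+4\kappa$. The second bound follows from $(q-q_0)^2=q^2-q_0^2-2q_0(q-q_0)$.

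Assume now that $q$ is bounded in $H^j\cap W^{j,\infty}$, as is the case for $j=0$. Let $|\lambda|=2$ or $3$. By \eqref{eq:n} and the equation for $n$, the matrix $n$ is bounded in $W^{j+1,\infty}_x$. If $\eta\neq0$, the bounded solution $n_{21}$ of \eqref{eq:nx} is the convolution of the source term with a kernel of $L^1$ norm $1/(2|\eta|)$. Hence $\|n_{21}\|_{H^{j+1}_x}\le C/|\eta|$. On the circle $|\lambda|=b$ we have $|\lambda^2-b^2|=2b|\eta|$, so
\[
I_b=\frac1{2\pi i}\oint_{|\lambda|=b}(\lambda^2-b^2)\,n_{21}\,d\lambda,\qquad b=2,3,
\]
is bounded in $H^{j+1}\cap W^{j+1,\infty}$. Since $I_3-I_2=5iN_{21}$, the same holds for $q$. The third bound follows by induction. With the equation, it gives $u^\gamma\in\mathcal C(\R,H^s)$.

\emph{Step 3.} Injectivity.

Assume that $q^\gamma(0)=q^{\tilde\gamma}(0)$, and take $t=0$ and $\lambda\in\Delta\cap\C_+$. Then $\tilde\Psi=\Psi X$, where $X=X(\lambda)$ does not depend on $x$ and $\det X=1$. The matrix $e^{-i\lambda x\sigma}Xe^{i\lambda x\sigma}=(nm_0)^{-1}\tilde nm_0$ is bounded in $x$, so $X$ is diagonal.

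Fix $x$. By \eqref{eq:H}, the second columns of $\Psi$ and $\tilde\Psi$ are bounded above and below on $\Delta\cap\C_+$. So $X^{\pm1}$ is bounded. By Lemma \ref{lem:remov}, $n^{-1}\tilde n=\Psi_0X\Psi_0^{-1}$ is holomorphic on the whole sphere, and thus equal to $I$. Therefore $\tilde\Psi=\Psi$. Subtracting $\Psi(1,-\gamma)^T\equiv0$ and $\Psi(1,-\tilde\gamma)^T\equiv0$, we obtain $\gamma\equiv\tilde\gamma$.
\end{proof}

\section{The constructed solutions converge to each other}\label{sec:conv}

In this section, constants may depend on $p$ and $\kappa$, but not on $(t,x)$. We set
\[
y=x+12t,\qquad \rho=\rho(t,x)=\big(1+|t|^{2/3}+|y|\big)^{-1/2}.
\]
In particular, $|y|\le\rho^{-2}$ and $|t|\rho\le\rho^{-2}$. A prime denotes $\partial_\lambda$, so that $\theta'=y+12t(\lambda^2-1)$.

\subsection{Decay of the model solution}

We denote by $n_*$, $q_*$, $\Psi_*$, $H_*$ the objects of Section \ref{sec:constr} for $p=0$ and $\gamma=1$. Thus $\Psi_*=n_*e^{-i\theta\sigma}$, for all $\lambda\neq\pm1$. We also set $R=n_*\sigma n_*^{-1}$.

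\begin{lem}\label{lem:decay}
For all $(t,x)\in\R^2$, we have $|q_*(t,x)|\le C\rho$.
\end{lem}

\begin{proof}
As $|q_*|\le2$, we may assume that $\rho\le1/2$.

\emph{Step 1.} A rational function.

At $(t,x)=(0,0)$, we have $\cM=\{F:F_1-F_2\in S\cH^2\}$. Hence $n_*(0,0)=E_++SE_-$, where $E_\pm$ is the orthogonal projection onto $\C(1,\pm1)$. By Proposition \ref{prop:sol}, $\Psi_*=T(E_++SE_-)$, where $T$ is entire with determinant one. Therefore,
\[
\Psi_*'\Psi_*^{-1}=T'T^{-1}+\frac{S'}{S}\,TE_-T^{-1}
\]
has no singularity in $\C$ other than poles of order at most two at $\pm1$. On the other hand,
\begin{equation}\label{eq:A}
\Psi_*'\Psi_*^{-1}=n_*'n_*^{-1}-i\theta'R,
\end{equation}
and $R_{12}=iq_*/\lambda+O(\lambda^{-2})$ at infinity. So the $(1,2)$ entry of \eqref{eq:A} has the form
\begin{equation}\label{eq:f}
f(\lambda)=12tq_*\lambda+f_0+\sum_\pm\Big(\frac{\alpha_\pm}{\lambda\mp1}+\frac{\beta_\pm}{(\lambda\mp1)^2}\Big).
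\end{equation}

\emph{Step 2.} Bounds on the real line.

For real $\xi\ne\pm1$, the matrix $R$ is unitary. The matrix $-in_*'n_*^{-1}$ is Hermitian, and it is nonnegative because $n_*$ is contractive in $\C_+$. Its trace is $-iS'/S=\kappa\sum_\pm(\xi\mp1)^{-2}$. Hence
\begin{equation}\label{eq:freal}
|f(\xi)|\le|\theta'(\xi)|+2d(\xi)^{-2}.
\end{equation}
In particular, $|\beta_\pm|\le2$ and $|f(1\pm\rho)|\le C\rho^{-2}$. Computing $f(1+\rho)-f(1-\rho)$ from \eqref{eq:f}, we get $2|\alpha_+|/\rho\le C\rho^{-2}+\rho|\alpha_-|$. The same holds with $\alpha_+$ and $\alpha_-$ exchanged, so
\begin{equation}\label{eq:alpha}
|\alpha_\pm|\le C/\rho .
\end{equation}

\emph{Step 3.} The case $|y|\ge|t|$.

Here $|y|\ge\rho^{-2}/4$. On the discs $\{d\le1/100\}$, we have $|\theta'|\ge|y|/2$. On their boundary $\Gamma$, the matrix $n_*'n_*^{-1}$ is bounded, by \eqref{eq:n}. From \eqref{eq:A},
\[
q_*=-\frac1{2\pi}\oint_\Gamma R_{12}\,d\lambda=\frac1{2\pi i}\oint_\Gamma\frac{f-(n_*'n_*^{-1})_{12}}{\theta'}\,d\lambda .
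\]
The residue of $f/\theta'$ at $\pm1$ is $\alpha_\pm/y\mp24t\beta_\pm/y^2$. Thus $|q_*|\le C/(\rho|y|)\le C\rho$.

\emph{Step 4.} The case $|y|<|t|$.

Here $|t|\ge1$, and $\theta'$ vanishes at $\pm\xi_0$, where $\xi_0=(1-y/(12t))^{1/2}\in[0.95,1.05]$. Let $\xi=\xi_0\pm\rho$, with the sign that moves away from $1$. Then $|\theta'(\pm\xi)|\le C|t|\rho$, and
\[
|\xi-1|\ge\rho+\frac{|y|}{25|t|}\ge\frac{c}{|t|\rho^2}.
\]
For the last inequality, use the first term if $|y|\le|t|^{2/3}$, and the second one otherwise. We compute $f(\xi)-f(-\xi)$ from \eqref{eq:f}, and we use \eqref{eq:freal} and \eqref{eq:alpha}:
\[
24|t||q_*|\,\xi\le C|t|\rho+\frac{C}{\rho|\xi-1|}\le C|t|\rho .
\]
As $\xi\geq0.45$, the lemma is proved.
\end{proof}

\subsection{Localization in the spectral parameter}

The general bound $|R|\le1/|S|$ in $\C_+$ is very large near $\pm1$. We now show that $R$ is in fact bounded outside two shrinking discs.

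\begin{lem}\label{lem:R}
There are $K,C,\rho_0>0$ such that, if $\rho\le\rho_0$, then
\[
|R(t,x,\lambda)|\le C\qquad\text{for all }\lambda\in\C_+\text{ with }d(\lambda)\ge r:=2K\rho\log\frac1{K\rho}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} The region $\eta\ge K\rho$.

The entries of $R$ satisfy $R_{11}^2+R_{12}R_{21}=1$ and, since $R_x=[U,R]$,
\[
\partial_xR_{12}=-2i\lambda R_{12}-2q_*R_{11},\qquad \partial_xR_{21}=2i\lambda R_{21}-2q_*R_{11}.
\]
They are bounded by $e^{2/\eta}$. So $R_{12}$ and $R_{21}$ are convolutions of $2q_*R_{11}$ with one-sided kernels of modulus $e^{-2\eta|\cdot|}$. Fix $(t,x)$, and set $\|\varphi\|_x=\sup_{x_1}e^{-\eta|x_1-x|}|\varphi(x_1)|$. Then
\[
Y:=\max\big(\|R_{12}\|_x,\|R_{21}\|_x\big)\le\frac2\eta\|q_*R_{11}\|_x,\qquad \|R_{11}\|_x\le1+Y .
\]
By Lemma \ref{lem:decay}, $|q_*(t,x_1)|\le C\rho$ for $|x_1-x|\le\rho^{-2}/2$. Elsewhere, we use $|q_*R_{11}|\le2e^{2/\eta}$. If $K\ge4$, this gives
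\[
Y\le\frac{2C\rho}{\eta}(1+Y)+\frac4\eta\exp\Big(\frac2\eta-\frac{\eta}{2\rho^2}\Big)\le\frac{2C}K(1+Y)+\frac{e^{-1/\rho}}\rho .
\]
For $K$ large, we obtain $Y\le3$. Hence $|R(t,x,\lambda)|\le8$.

\emph{Step 2.} The strip $0<\eta<h$, where $h=K\rho$.

We take $\rho_0$ so small that $h\le1/e$. Remove from the strip the two rectangles $|\xi\mp1|\le h$. On each of the three remaining components, $\log|R|$ is subharmonic and at most $2/h$. On the horizontal sides, it is at most $\log8$. By the maximum principle,
\[
\log|R|\le\log8+\frac4h\cos\Big(\frac\eta h\Big)\sum_\pm e^{1-|\xi\mp1|/h},
\]
because the right-hand side is harmonic on each component, and larger than $2/h$ on the vertical sides. If $d(\lambda)\ge r$ and $\eta<h$, then $|\xi\mp1|\ge h\log(1/h)$ for both signs. The right-hand side is then at most $\log 8+8e$.
\end{proof}

We return to a general $p$ with a gap. Let $n=n^1$ be the matrix of Lemma \ref{lem:n} for $\gamma=1$, and set
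\[
\Pi=\diag(1,0),\qquad G=n\,m_0\,\Pi\,(\adj m_0)\,n^{-1}.
\]

\begin{cor}\label{cor:G}
If $\rho\le\rho_0$, then $|G|\le C$ on $\R\setminus\{\pm1\}$ and on $\C_+\cap\{d\ge r\}$.
\end{cor}

\begin{proof}
On $\R$ and outside $\Delta$, this follows from $|m_0|\le\sqrt2$ and Lemma \ref{lem:n}. In $\Delta$, consider $X=nm_0n_*^{-1}=\Psi\Psi_*^{-1}$. By \eqref{eq:H}, $X=HH_*^{-1}$ in $\Delta\cap\C_+$. So $X^{\pm1}$ is holomorphic in $\Delta$, by Lemma \ref{lem:remov}. On $\partial\Delta$, it is bounded independently of $(t,x)$, by \eqref{eq:m0} and \eqref{eq:n}. The same bound then holds in $\Delta$. As $G=\frac12a_0X(I+R)X^{-1}$, we conclude by Lemma \ref{lem:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1.} Choice of the family.

We define the symmetric function
\[
\phi(\lambda)=\exp\Big(-\sum_\pm\frac{e+z_\pm}{\log(e+z_\pm)}\Big),\qquad\lambda\in\C_+ .
\]
If $\zeta=|\zeta|e^{i\vartheta}$, with $|\zeta|\ge e$ and $|\vartheta|\le\pi/2$, then
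\[
\re\frac{\zeta}{\log\zeta}=|\zeta|\,\frac{\cos\vartheta\,\log|\zeta|+\vartheta\sin\vartheta}{\log^2|\zeta|+\vartheta^2}\ge\frac{|\zeta|}{\log^2|\zeta|+3},
\]
since $\cos\vartheta+\vartheta\sin\vartheta\ge1$. Therefore $|\phi|\le1$, and for small $r$,
\begin{equation}\label{eq:tau}
\tau:=\sup_{\C_+\cap\{d\le2r\}}|\phi|\le\exp\Big(-\frac{c}{r\log^2(1/r)}\Big).
\end{equation}
Let $g$ range over the unit ball of the real vector space of symmetric rational functions in $\cH^\infty$, with the supremum norm. For a small $\delta\in(0,1/4]$, to be fixed in Step 3, we set
\[
\gamma_g=1+\delta a_0\phi g,\qquad u_g=u^{\gamma_g}.
\]

As $\eta\to0^+$, we have $\log|\phi(1+i\eta)|=o(1/\eta)$, whereas $|S(1+i\eta)|\le e^{-\kappa/\eta}$. A nonzero rational function vanishes to finite order at $1$, and $|a_0(1)|=1$. Hence $\gamma_g\not\equiv\gamma_{g'}$ for $g\ne g'$, and the $u_g$ are distinct by Proposition \ref{prop:sol}. Property (1) and Remark \ref{rem:close} follow from \eqref{eq:bounds} and interpolation, once $\kappa$ is fixed small enough.

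\emph{Step 2.} Comparison of the subspaces.

Let $\gamma=\gamma_g$ and $Z=I+\delta\phi g\,m_0\Pi\adj m_0$. Both $\gamma$ and $Z$ are invertible in $\cH^\infty$. In $\Delta\cap\C_+$, we have $Z=\Psi_0\diag(\gamma,1)\Psi_0^{-1}$, so $Zw^\gamma\equiv\gamma w^1$. This means that $\cM^\gamma=\cM^1Z$. In other words, as spaces of functions on $\R$,
\begin{equation}\label{eq:MM}
\cM^\gamma=\bH(I+\Phi)n,\qquad\text{where }\Phi=\delta\phi gG .
\end{equation}

\emph{Step 3.} $\Phi$ is almost a bounded holomorphic function.

Let $\rho\le\rho_0$, and let $r$ be given by Lemma \ref{lem:R}. Take a smooth function $\chi$, equal to $0$ on $\{d\le r\}$ and to $1$ on $\{d\ge2r\}$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$. We set
\[
B=\frac1{\pi\lambda}*\big(\mathbf 1_{\C_+}\Phi\,\bar\partial\chi\big),\qquad \Phi_0=\chi\Phi-B .
\]
By Corollary \ref{cor:G}, the function in parentheses is bounded by $C\delta\tau/r$, and it is supported in two discs of radius $2r$. So $B$ is continuous and $|B|\le C\delta\tau$. Moreover, $\Phi_0$ is holomorphic in $\C_+$, with $|\Phi_0|\le C\delta$. On $\R$, we have
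\[
|\Phi-\Phi_0|\le(1-\chi)|\Phi|+|B|\le C\delta\tau .
\]
We fix $\delta$ so that $C\delta\le1/4$. Then $\bH(I+\Phi_0)=\bH$, and \eqref{eq:MM} becomes
\[
\cM^\gamma=\bH(I+\Phi_1)n,\qquad \Phi_1=(I+\Phi_0)^{-1}(\Phi-\Phi_0),\qquad\|\Phi_1\|_{L^\infty(\R)}\le\tau/2 .
\]

\emph{Step 4.} Conclusion.

The space $\cM^\gamma$ is the image of $\cM^1$ under right multiplication by $I+n^{-1}\Phi_1n$. This operator on $L^2(\R)$ is within $\tau/2\le1/2$ of the identity. Hence $\|\mathsf P^\gamma-\mathsf P^1\|\le C\tau$. The coefficient of $1/\lambda$ at infinity is a bounded functional on $\cK$, so \eqref{eq:proj} gives $|N^\gamma-N^1|\le C\tau$. By \eqref{eq:tau} and the definition of $r$, we obtain
\[
|u_g(t,x)-u^1(t,x)|\le C\exp\Big(-\frac{c}{\rho\log^3(1+1/\rho)}\Big).
\]
This also holds for $\rho>\rho_0$, by \eqref{eq:bounds}. The right-hand side is at most
\[
C\exp\Big(-\frac{c'|t|^{1/3}}{\log^3(2+|t|)}-c'|y|^{1/4}\Big).
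\]
Integrating in $x$, we get \eqref{eq:main} for $s=0$. The general case follows from \eqref{eq:bounds} and the inequality $\|f\|_{H^s}^2\le\|f\|_{L^2}\|f\|_{H^{2s}}$. \qed

\section{Uniqueness}\label{sec:uniq}

\subsection{The transfer matrix of an $L^2$ solution}

Let $u$ be an $L^2$ solution, and let $m_u(t,x,\lambda)$ be the Jost matrix of $u(t)/\sqrt2$. By approximation, $a=\det m_u$ does not depend on $(t,x)$, and $|a|\le1$. For $\eta\ne0$ and $0<r\le1$, we define
\[
\ell(\lambda)=\log\frac1{|a(\xi+i|\eta|)|}\ge0,\qquad \Omega(r)=\log\frac1r+\sup_{z\in\C}\frac1{\pi r^2}\iint_{|\lambda-z|<r}\ell .
\]

\begin{lem}\label{lem:mean}
We have $\Omega(r)\le C/r$, where $C$ depends only on a bound for $\|u(0)\|_{L^2}$. Moreover, if a matrix function $h$ is holomorphic on $\{|\lambda-z|<r\}$, and satisfies there $|h|\le Be^{2\ell}(1+|\eta|^{-1/2})$ almost everywhere, then $|h(z)|\le CBe^{2\Omega(r)}$.
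\end{lem}

\begin{proof}
By \eqref{eq:lip} with $\tilde q=0$, there is $\eta_0\geq1$ such that $|a|\ge1/2$ for $\eta\ge\eta_0$. The function $\log|a|$ is subharmonic and nonpositive. So for every $\xi_0\in\R$ and $\eta>0$,
\[
\frac1\pi\int_\R\frac{\eta_0\,\ell(\xi+i\eta)}{(\xi-\xi_0)^2+\eta_0^2}\,d\xi\le\ell\big(\xi_0+i(\eta+\eta_0)\big)\le\log2 .
\]
Thus the integral of $\ell$ on any horizontal segment of length $2$ is at most $C$, and its integral on a disc of radius $r$ is at most $Cr$. This is the first claim. The second one is the sub-mean value inequality for $\log|h|$, since the mean of $\log(1+|\eta|^{-1/2})$ on the disc is at most $C+\frac12\log(1/r)$.
\end{proof}

\begin{lem}\label{lem:T}
For each $(t,x)$, the function $T_u=m_u(t,x,\cdot)e^{-i\theta\sigma}m_u(0,0,\cdot)^{-1}$ extends to an entire function, with $\det T_u=1$ and $T_u(\bar\lambda)=\adj T_u(\lambda)^*$.
\end{lem}

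\begin{proof}
This is true for Schwartz solutions, by \eqref{eq:T}. For them, $|T_u|\le2e^{|\im\theta|+\ell}$ in $\C_+$, and hence also in the lower half-plane. By Lemma \ref{lem:mean}, $T_u$ is bounded on each compact set in terms of $t$, $x$ and the $L^2$ norm. We approximate $u$ by Schwartz solutions, and we use \eqref{eq:lip} and Vitali's theorem.
\end{proof}

\subsection{A criterion for two solutions to be equal}

\begin{prop}\label{prop:crit}
Let $u$ and $v$ be $L^2$ solutions, and let $a$ and $\Omega$ be associated to $u$. Assume that there are sequences $t_n\to+\infty$ and $r_n\to0$ such that $\epsilon_n=\|u(t_n)-v(t_n)\|_{L^2}$ satisfies:
\begin{enumerate}
\item $\epsilon_nt_n^{2\mu}\to0$ whenever $\mu$ is the multiplicity of a zero of $a$ in $\C_+$;
\item $\epsilon_n\exp\big(Kt_nr_n^2+3\Omega(r_n)\big)\to0$ for every $K>0$.
\end{enumerate}
Then $u=v$.
\end{prop}

\begin{proof}
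We omit the index $n$ on $t$, $r$ and $\epsilon$. Since $\epsilon\to0$, \eqref{eq:lip} shows that $u$ and $v$ have the same function $a$. We define
\[
D=m_v(0,0,\cdot)\,m_u(0,0,\cdot)^{-1}\quad\text{in }\C_+,\qquad D(\bar\lambda)=\adj D(\lambda)^* .
\]
The function $D$ is meromorphic on $\C\setminus\R$, it does not depend on $n$, and $|D|\le2e^\ell$.

For $x\in\R$, the function $E_x=T_v(t,x)^{-1}T_u(t,x)$ is entire, by Lemma \ref{lem:T}. In $\C_+$,
\[
E_x-D=m_v(0,0)\,e^{i\theta\sigma}\,m_v(t,x)^{-1}\big(m_u(t,x)-m_v(t,x)\big)\,e^{-i\theta\sigma}\,m_u(0,0)^{-1}.
\]
We use Lemma \ref{lem:jost}, and then the relation $E_x(\bar\lambda)=\adj E_x(\lambda)^*$. In both half-planes, we obtain
\begin{equation}\label{eq:key}
|E_x-D|\le C\epsilon\,|\eta|^{-1/2}\,e^{2|\im\theta|+2\ell}.
\end{equation}

\emph{Step 1.} $D$ has no pole.

Let $\lambda_0\in\C_+$ be a zero of $a$, of multiplicity $\mu$. We choose $x=O(t)$ such that $\im\theta(\lambda_0)=0$. On the circle $|\lambda-\lambda_0|=1/t$, we have $|\im\theta|\le C$ and $e^\ell\le Ct^\mu$. Thus $|E_x-D|\le C\epsilon t^{2\mu}$ there, and this tends to $0$. Since $E_x$ is entire, all the negative Laurent coefficients of $D$ at $\lambda_0$ vanish. Hence $D$ is holomorphic on $\C\setminus\R$.

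\emph{Step 2.} Local approximations near the real axis.

Fix $L>0$, and let $\mathcal B=\{|\xi|<L,\ |\eta|<1\}$. For the integers $j$ with $|jr|\le L+1$, we set $\xi_j=jr$, $x_j=-12t\xi_j^2$ and $E^j=E_{x_j}$. For $x=x_j$,
\[
\theta(\lambda)-\theta(\xi_j)=12t\xi_j(\lambda-\xi_j)^2+4t(\lambda-\xi_j)^3 .
\]
So \eqref{eq:key} gives, on the disc $|\lambda-\xi_j|\le10r$,
\begin{equation}\label{eq:local}
|E^j-D|\le Be^{2\ell}|\eta|^{-1/2},\qquad\text{where }B=C\epsilon\, e^{C_Ltr^2}.
\end{equation}
Let $\mathcal B_j=\{|\xi-\xi_j|\le r,\ |\eta|\le2r\}$. We apply Lemma \ref{lem:mean} to the entire functions $E^j-E^{j'}$, and also to $E^j-D$ on discs which do not meet $\R$. This yields
\begin{equation}\label{eq:overlap}
\begin{aligned}
|E^j-E^{j'}|&\le CBe^{2\Omega(r)}&&\text{on }\mathcal B_j\cap\mathcal B_{j'},\\
|E^j-D|&\le CBe^{2\Omega(r)}&&\text{on }\mathcal B_j\cap\{|\eta|\ge r\}.
\end{aligned}
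\end{equation}

\emph{Step 3.} $D$ is entire.

Take a smooth nonnegative partition of unity $\chi+\sum_j\chi_j=1$ on $\mathcal B$. We require that $\chi_j$ be supported in $\mathcal B_j$, that $\chi$ be supported in $\{|\eta|\ge r\}$, and that all gradients be $O(1/r)$. We set
\[
F_n=\chi D+\sum_j\chi_jE^j .
\]
Since $\bar\partial\chi+\sum_j\bar\partial\chi_j=0$ on $\mathcal B$, the estimates \eqref{eq:overlap} give
\[
\sup_{\mathcal B}|\bar\partial F_n|\le\frac Cr\,Be^{2\Omega(r)}\le CBe^{3\Omega(r)}\longrightarrow0,
\]
by assumption (2). Hence $D_n=F_n-\frac1{\pi\lambda}*(\mathbf 1_{\mathcal B}\bar\partial F_n)$ is holomorphic in $\mathcal B$, and $D_n-F_n\to0$ uniformly.

As $F_n=D$ for $|\eta|>2r$, we have $D_n\to D$ on $\mathcal B\setminus\R$. By \eqref{eq:local}, $|D_n|\le Ce^{2\ell}(1+|\eta|^{-1/2})$, with $C$ independent of $n$. Lemma \ref{lem:mean} now shows that $(D_n)$ is locally bounded in $\mathcal B$. By Vitali's theorem, $D$ extends holomorphically to $\mathcal B$. Since $L$ is arbitrary, $D$ is entire.

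\emph{Step 4.} Conclusion.

We have $|D|\le2e^\ell$, so Lemma \ref{lem:mean} with $r=1$ shows that $D$ is bounded. By \eqref{eq:lip}, $D(i\eta)\to I$ as $\eta\to+\infty$. Hence $D=I$, that is, $m_u(0,0,\cdot)=m_v(0,0,\cdot)$.

The assumptions are invariant under space translations, so $m_u(0,x,\cdot)=m_v(0,x,\cdot)$ for all $x$. Choosing $\lambda$ with $a(\lambda)\ne0$ in \eqref{eq:jost}, we conclude that $u(0)=v(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq} and Proposition \ref{prop:poly}}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
The function $t\mapsto\|u(t)-v(t)\|_{L^2}$ is continuous and does not vanish. Suppose that \eqref{eq:lower} fails for every $C$. Using if necessary the symmetry $(t,x)\mapsto(-t,-x)$, we find $t_n\to+\infty$ such that $\epsilon_n\le\exp(-nt_n^{1/3})$. Take $r_n=t_n^{-1/3}$. Then $t_nr_n^2=t_n^{1/3}$, and $\Omega(r_n)\le Ct_n^{1/3}$ by Lemma \ref{lem:mean}. Proposition \ref{prop:crit} applies and gives $u=v$, a contradiction.
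\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
For exponentially decaying potentials, the Volterra series of the Jost solutions show that $a$ extends holomorphically to a neighborhood of $\{\eta\geq0\}$, and tends to $1$ at infinity in this closed half-plane \cite{AKNS}. So $a$ has finitely many zeros $\lambda_1,\dots,\lambda_J$ there, counted with multiplicity, and
\[
\ell(\lambda)\le C+\sum_{j=1}^J\Big(\log^+\frac1{|\lambda-\lambda_j|}+\log^+\frac1{|\lambda-\bar\lambda_j|}\Big).
\]
Consequently, $\Omega(r)\le C+(2J+1)\log(1/r)$. Take $t_n=n$ and $r_n=n^{-1/2}$. Both assumptions of Proposition \ref{prop:crit} hold as soon as $\epsilon_n=O(n^{-N})$ with $N=3J+2$.
\end{proof}

\end{document}
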